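\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{enumitem}
\setlist[enumerate]{label=\textnormal{(\roman*)},itemsep=0pt}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{oque}[thm]{Open Question}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newenvironment{cproof}{\par\noindent\textit{Proof of Claim.}}{\hfill$\diamondsuit$\par\smallskip}

\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\dep}{depth}

\title{Simultaneous and Clustered Embeddability are Hard\\ on Every Surface but the Sphere}
\author{Claude}
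\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carmesin and Turner asked whether their polynomial-time algorithm for the simultaneous embeddability of $2$-connected temporal sequences extends from the plane to other surfaces. We prove that the problem is NP-complete on every closed surface other than the sphere.

Our main results are that the two classical problems of the area behave in the same way. On each such surface, simultaneous embedding with fixed edges is NP-complete for just \emph{two} graphs, even if their common graph is a tree with five non-leaf vertices. Clustered embeddability is NP-complete too, even for five disjoint clusters. On the sphere, Fulek and T\'oth solved both problems in polynomial time. Thus a single handle or crosscap takes all three problems from P to NP-completeness.
\end{abstract}

\section{Introduction}

Algorithms for planarity tend to survive the passage from the plane to a fixed surface. Embeddability itself can be tested in linear time on every surface \cite{Mohar}, and graph minor theory treats graphs of bounded genus as close relatives of planar graphs. In this paper we show that this pattern breaks down for the following three problems about embeddings that have to fit together.

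The first is \emph{simultaneous embedding with fixed edges (SEFE)}: given graphs with a common subgraph $H$, do they have embeddings that agree on $H$? In the plane this is NP-complete for three graphs \cite{Gassner,Schaefer}, even if $H$ is a tree \cite{ADN}; see \cite{Depian} for recent developments. The second is \emph{clustered planarity}, introduced by Feng, Cohen and Eades in 1995 \cite{FCE}: can a graph be embedded so that prescribed vertex sets lie in discs whose boundaries no edge crosses twice? Its complexity remained open for more than twenty years. Fulek and T\'oth \cite{FT}, building on ideas of Carmesin, found a polynomial-time algorithm. It also solves SEFE for two graphs with a connected common graph. Bl\"asius, Fink and Rutter \cite{BFR} later brought the running time down to quadratic.

The third problem concerns \emph{temporal sequences}, that is, sequences of graphs in which one of any two consecutive graphs is a minor of the other. Carmesin and Turner \cite{CT} characterised, by means of obstructions and simplifying operations, when a sequence of $2$-connected graphs has plane embeddings that are compatible with these minor relations. They deduced a polynomial-time algorithm, and asked whether their results extend to the torus and to other surfaces.

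The following example shows what changes when we leave the sphere.

\begin{eg}\label{eg:hexagon}
Put six points $\alpha,r,t,\beta,\kappa,s$ on the boundary of a disc in this cyclic order. Colour $\alpha,t,\kappa$ red and $r,\beta,s$ blue. We want two disjoint arcs in the disc, one from $\alpha$ to another red point and one from $r$ to another blue point. Each arc on its own has two options. Together they have only one: $\alpha$ must be joined to $\kappa$, and $r$ to $\beta$.

These arcs connect up both colour classes provided that $\kappa$ is joined to $t$, and $s$ to $\beta$, by disjoint arcs outside the disc. This is impossible on the sphere and possible on every other surface.
\end{eg}

The two forced arcs turn the disc into a corridor in the shape of the letter N. Arbitrarily many paths can run through it side by side, and each of them has to decide where to bend. We use these decisions to encode a scheduling problem. This gives our main results.

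\begin{thm}\label{thm:sefe}
Let $\Sigma$ be a closed surface other than the sphere. It is NP-complete to decide whether two connected graphs have a simultaneous embedding in $\Sigma$, even if their common graph is a tree with five non-leaf vertices.
\end{thm}

\begin{thm}\label{thm:cluster}
Let $\Sigma$ be a closed surface other than the sphere. It is NP-complete to decide whether a clustered graph has a clustered embedding in $\Sigma$, even if there are only five clusters and these are disjoint independent sets.
\end{thm}

The same scheduling problem answers the question of Carmesin and Turner.

\begin{thm}\label{thm:temporal}
Let $\Sigma$ be a closed surface other than the sphere. It is NP-complete to decide whether a $2$-connected temporal sequence has a simultaneous embedding in $\Sigma$, even if the sequence uses no contractions.
\end{thm}

Combining these theorems with \cite{FT} and \cite{CT} settles the three problems on all surfaces.

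\begin{cor}\label{cor:dichotomy}
Assume $\mathrm{P}\neq\mathrm{NP}$. For a closed surface $\Sigma$, the following are equivalent:
\begin{enumerate}
\item $\Sigma$ is the sphere;
\item SEFE in $\Sigma$ for two graphs with a connected common graph is in $\mathrm P$;
\item clustered embeddability in $\Sigma$ is in $\mathrm P$;
\item simultaneous embeddability in $\Sigma$ of $2$-connected temporal sequences is in $\mathrm P$.
\end{enumerate}
\end{cor}

As far as we know, none of these problems was previously known to be hard on any fixed surface. The closest result is due to Fulek and T\'oth \cite{FT}. They proved that a generalisation of clustered planarity is NP-complete when the host surface is glued together from tori, but there the genus grows with the input. In the other direction, the variant in which the routes of the edges between clusters are prescribed remains polynomial on surfaces \cite{AFT}. The hardness results of \cite{CTweak} for $2$-connected sequences concern the plane, and come from relaxing the minor relation.

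Our proofs borrow three ideas. Paths that weave through a zigzag appear as the plugs and sockets of Br\"uckner and Rutter \cite{BrR}; see also \cite{Blazej}. Their sockets are held in shape by order constraints in the input. We have no such constraints, and make do with the single socket provided by Example~\ref{eg:hexagon}. Rolling many levels up into three clusters is an idea of Fulek \cite{Fulek}. Finally, our passage from clusters to pairs of graphs follows the planar translations in \cite{Schaefer,AD,BlR}.

Section~\ref{sec:prelim} fixes the definitions. In Section~\ref{sec:main} we state three key lemmas and derive the theorems from them. Section~\ref{sec:zigzag} describes an ordering used in two of these lemmas, and Sections~\ref{sec:corridor}, \ref{sec:transfer} and~\ref{sec:sequence} prove one key lemma each. We close in Section~\ref{sec:conc} with consequences and open problems.

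\section{Temporal sequences on surfaces}\label{sec:prelim}

Our reference for graphs on surfaces is \cite{MT}. Closed surfaces are connected. All embeddings, arcs and discs are piecewise linear, and embeddings need not be cellular.

As in \cite{CT}, a \emph{temporal sequence} is a sequence $(G_1,\ldots,G_n)$ of graphs in which one of any two consecutive graphs is obtained from the other by deleting and contracting specified edges and deleting isolated vertices. It is \emph{$2$-connected} if all its graphs are.

\begin{dfn}[Simultaneous embedding]
A \emph{simultaneous embedding} of a temporal sequence in a surface $\Sigma$ consists of an embedding of each $G_i$ in $\Sigma$ with the following property. For any two consecutive graphs, performing the specified operations on the embedding of the larger one gives the embedding of the smaller one, up to a homeomorphism of $\Sigma$.

A \emph{simultaneous embedding} of two graphs $G_1$ and $G_2$ is a simultaneous embedding of $(G_1,G_1\cap G_2,G_2)$. We call $G_1\cap G_2$ the \emph{common graph}.
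\end{dfn}

If there are no contractions, we can apply the homeomorphisms one after another along the sequence. So in this case we assume that the embeddings of consecutive graphs coincide on the smaller graph.

\begin{dfn}[Clustered embedding]
A \emph{clustered graph} is a graph together with disjoint vertex sets $V_0,\ldots,V_k$, its \emph{clusters}. They need not cover the vertex set. A \emph{clustered embedding} in $\Sigma$ is an embedding of the graph together with disjoint closed discs $D_0,\ldots,D_k\subseteq\Sigma$ such that, for every $i$:
\begin{enumerate}
\item the vertices of $V_i$ lie in the interior of $D_i$, and no other vertex lies in $D_i$; and
\item every edge is disjoint from $\partial D_i$ or meets it in a single crossing.
\end{enumerate}
\end{dfn}

The general definition in \cite{FCE} also permits nested clusters. Corollary~\ref{cor:dichotomy} holds for that version as well, since it contains ours and is covered by \cite{FT}.

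All three problems are in NP. Indeed, an embedding is determined up to homeomorphism by its rotation system, its edge signs, and the topological type and oriented boundary walks of each face. These data can be verified, compared, and updated under deletion and contraction in polynomial time. For a clustered embedding, we add the boundaries of the discs to the graph.

We need two standard facts. A simplicial triangulation is \emph{flag} if each of its $3$-cycles bounds a face. The barycentric subdivision of any simplicial triangulation is flag.

\begin{lem}[folklore]\label{lem:rigid}
Let $\Delta$ be the graph of a flag triangulation of a closed surface $\Sigma$. Then $\Delta$, and hence every subdivision of $\Delta$, has only one embedding in $\Sigma$ up to homeomorphism.
\end{lem}

\begin{proof}
Consider an embedding with $f$ faces. Euler's formula gives $f\geq \chi(\Sigma)-|V(\Delta)|+|E(\Delta)|=\frac23|E(\Delta)|$, with equality only if all faces are discs. Every face has length at least three. So equality holds, and all faces are discs bounded by $3$-cycles. No $3$-cycle bounds two faces, since $\Delta$ is not a triangle. As $\Delta$ has exactly $f$ cycles of length three, the faces are those of the given triangulation.
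\end{proof}

A closed surface $\Sigma$ other than the sphere is the connected sum of $g\geq1$ copies of a surface $\Sigma_0$, which is the torus if $\Sigma$ is orientable and the projective plane otherwise. We keep the notation $\Sigma$, $g$, $\Sigma_0$ throughout. Note that $K_5$ embeds in $\Sigma_0$.

\begin{lem}[folklore]\label{lem:pad}
Let $Z\subseteq\Sigma$ be a compact connected polyhedron that avoids $p$ disjoint copies of $K_5$ embedded in $\Sigma$. If $p=g-1$, then a regular neighbourhood of $Z$ embeds in $\Sigma_0$. If $p=g$, then it embeds in the sphere.
\end{lem}

\begin{proof}
The Euler genera of disjoint connected subsurfaces of $\Sigma$ sum to at most the Euler genus of $\Sigma$. A regular neighbourhood of $K_5$ has Euler genus at least one, and at least two if $\Sigma$ is orientable. So if $p=g$, the neighbourhood of $Z$ has Euler genus zero. If $p=g-1$, its Euler genus is at most that of $\Sigma_0$, and it is orientable if $\Sigma_0$ is.
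\end{proof}

\section{Main results}\label{sec:main}

We reduce from the following problem.

\begin{dfn}[Schedule]
A \emph{job} is a nonempty finite set of pairwise disjoint intervals $[a,b]$, where $a\leq b$ are positive integers given in unary. A \emph{schedule} for a family $\Jcal$ of jobs selects one interval from each job so that the selected intervals are pairwise disjoint. We call $\Jcal$ \emph{tidy} if all left endpoints are even and all right endpoints are odd.
\end{dfn}

Hardness of this problem goes back to Nakajima and Hakimi \cite{NH}. The version we need has a short proof.

\begin{lem}\label{lem:schedule}
It is NP-hard to decide whether a tidy family of jobs has a schedule.
\end{lem}

\begin{proof}
Given a formula in conjunctive normal form, choose pairwise disjoint intervals $I_\ell$, one for each literal $\ell$. Give each occurrence of $\ell$ its own one-point interval inside $I_\ell$. Each variable $v$ yields the job $\{I_v,I_{\neg v}\}$, and each clause yields the job consisting of the intervals of its occurrences. Read the selection of $I_\ell$ as declaring $\ell$ false. Then a schedule exists if and only if the formula is satisfiable. Replacing each $[a,b]$ by $[2a,2b+1]$ makes the family tidy and does not change which intervals meet.
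\end{proof}

Call a clustered graph \emph{layered} if it is connected, it has five clusters $V_0,\ldots,V_4$, each of them is an independent set, and some edge joins $V_i$ to $V_{i+1}$ for each $i<4$. The three key lemmas are as follows. In each of them the surface is fixed.

\begin{lem}[Corridor Lemma]\label{lem:corridor}
Given a tidy family $\Jcal$, we can construct in polynomial time a layered clustered graph $X$ that has a clustered embedding in $\Sigma_0$ if and only if $\Jcal$ has a schedule.
\end{lem}

\begin{lem}[Transfer Lemma]\label{lem:transfer}
Given a layered clustered graph $X$, we can construct in polynomial time connected graphs $G_1$ and $G_2$ that have a simultaneous embedding in $\Sigma$ if and only if $X$ has a clustered embedding in $\Sigma_0$. Their common graph is a tree with five non-leaf vertices.
\end{lem}

\begin{lem}[Sequence Lemma]\label{lem:sequence}
Given a tidy family $\Jcal$, we can construct in polynomial time a $2$-connected temporal sequence without contractions that has a simultaneous embedding in $\Sigma$ if and only if $\Jcal$ has a schedule.
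\end{lem}

\begin{proof}[Proof of Theorems \ref{thm:sefe}, \ref{thm:cluster} and \ref{thm:temporal}, given the key lemmas]
We have seen that the problems are in NP. Theorem~\ref{thm:sefe} follows from Lemmas~\ref{lem:schedule}, \ref{lem:corridor} and~\ref{lem:transfer}. Theorem~\ref{thm:temporal} follows from Lemmas~\ref{lem:schedule} and~\ref{lem:sequence}.

For Theorem~\ref{thm:cluster}, take $X$ from Lemma~\ref{lem:corridor}, and obtain $X'$ by adding $g-1$ disjoint copies of $K_5$ whose vertices lie in no cluster. A clustered embedding of $X$ in $\Sigma_0$ gives one of $X'$ in $\Sigma$ by taking connected sums. For the converse, apply Lemma~\ref{lem:pad} to the union of $X$ and its five discs.
\end{proof}

\noindent\textbf{Outline of the Corridor Lemma.} Each job becomes a path through the corridor of Example~\ref{eg:hexagon}, with one hill for each of its intervals. The hill for $[a,b]$ has height $a$ and carries a spike that reaches height $b$. Every path must use one of its hills to get around the first bend of the corridor. These hills are nested, and the spike of an inner hill has to stay below each outer hill. So their intervals are disjoint. The unused hills can be stored along the straight parts of the corridor, the lower ones before the bends and the higher ones after them.

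\section{Zigzags}\label{sec:zigzag}

Let $\Jcal$ be a family of jobs, not necessarily tidy, with all endpoints at most $m$. Consider a job with intervals $[a_1,b_1],\ldots,[a_k,b_k]$ in increasing order. We give it $2k+1$ \emph{strands} $e_0,\ldots,e_{2k}$, and call $e_0$ its \emph{first} and $e_{2k}$ its \emph{last} strand. The \emph{cap} of $[a_i,b_i]$ is the pair $\{e_{2i-2},e_{2i-1}\}$, and its \emph{cup} is the pair $\{e_{2i-1},e_{2i}\}$. We put
\[
\tp(e_{2i-2})=\tp(e_{2i-1})=b_i\qquad\text{and}\qquad \dep(e_{2i-1})=\dep(e_{2i})=m+1-a_i,
\]
and $\tp(e_{2k})=\dep(e_0)=\infty$. The \emph{depth} of a cup is the depth of its strands.

\begin{dfn}[Zigzag order]
Given a schedule, number the jobs $J_1,\ldots,J_n$ so that their selected intervals decrease. If $J_p$ has strands $e_0,\ldots,e_{2k}$ and its $i$-th interval is selected, let
\[
A_p=(e_0,\ldots,e_{2i-2}),\qquad B_p=(e_{2i-1}),\qquad C_p=(e_{2i},\ldots,e_{2k}).
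\]
The \emph{zigzag order} on the set of all strands is the concatenation $ABC$ of the three \emph{blocks}
\[
A=A_1A_2\cdots A_n,\qquad B=B_nB_{n-1}\cdots B_1,\qquad C=C_1C_2\cdots C_n.
\]
\end{dfn}

\begin{lem}\label{lem:zigzag}
The zigzag order has the following properties.
\begin{enumerate}
\item First strands lie in $A$ and last strands lie in $C$. Each cup is contained in $A$ or in $B\cup C$.
\item Every strand strictly between the strands of the cap of $[a,b]$ has top less than $a$.
\item Every strand strictly between the strands of a cup of depth $d$ has depth less than $d$.
\end{enumerate}
\end{lem}

\begin{proof}
Property (i) is immediate. The cap and the cup of an unselected interval each consist of two consecutive strands. So consider the selected interval $[a,b]$ of $J_p$.

The strands between those of its cap lie in $A_q\cup B_q$ for some $q>p$. Their tops are at most the right endpoint of the selected interval of $J_q$, which is less than $a$. The strands between those of its cup lie in $B_q\cup C_q$ for some $q<p$. Their depths are at most $m+1-a'$, where $a'>a$ is the left endpoint of the selected interval of $J_q$.
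\end{proof}

\section{Corridors}\label{sec:corridor}

In this section we prove the Corridor Lemma. Fix a tidy family $\Jcal$ and an integer $m\geq6$ larger than all its endpoints. We add two jobs $J^+=\{[m,m]\}$ and $J^-=\{[1,1]\}$. Every schedule for $\Jcal$ extends to one for the enlarged family.

\subsection{Building the corridor}

Most vertices of $X$ will have a \emph{level} in $\{0,\ldots,m\}$. The others are \emph{neutral}.

\medskip\noindent\textbf{The paths.} Take a vertex $s$ of level $0$ and a vertex $t$ of level $m$. For each job $J$ of the enlarged family, with intervals $[a_1,b_1],\ldots,[a_k,b_k]$ in increasing order, add an $s$--$t$ path $P_J$ with new internal vertices, along which the levels are
\[
0,1,\ldots,a_1,\ldots,1,0,1,\ldots,a_2,\ldots,1,0,\ \ldots\ ,0,1,\ldots,a_k,\ldots,1,0,1,\ldots,m.
\]
The $i$-th local maximum is the \emph{peak} of $[a_i,b_i]$. To this peak we attach a \emph{spike}: a path whose further vertices have levels $a_i+1,\ldots,b_i$. Let $T_J$ be the union of $P_J$ and its spikes. We identify the strands of $J$ with the $2k+1$ maximal monotone subpaths of $P_J$, in order. The strands of a cap meet at a peak, and the strands of a cup meet at a vertex of level $0$.

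The paths $P_{J^+}$ and $P_{J^-}$ are the \emph{high wall} and the \emph{low wall}. They have no spikes. The high wall has a peak $\kappa$ of level $m$ and one internal vertex $\beta$ of level $0$. The low wall starts with $s,\alpha,r$, where $\alpha$ has level $1$ and $r$ has level $0$. We subdivide four edges by neutral vertices: $s\alpha$ by $x$, the edge $\alpha r$ by $x'$, the other edge at $r$ by $y$, and the edge of the high wall that precedes $\beta$ by $z$.

The walls form a cycle. It contains two paths with levels $1,2,\ldots,m,\ldots,2,1$, the \emph{$\kappa$-hill} centred at $\kappa$ and the \emph{$t$-hill} centred at $t$. The whole cycle reads
\begin{equation}\label{eq:cycle}
x,\ \alpha,\ x',\ r,\ y,\ \text{$t$-hill},\ \beta,\ z,\ \text{$\kappa$-hill},\ s.
\end{equation}

\noindent\textbf{The frame.} Fix a flag triangulation $\Delta$ of $\Sigma_0$ and two adjacent closed triangles $F=xyz$ and $F'=xyz'$. Subdivide the sides of $F$ and identify its boundary with the cycle \eqref{eq:cycle}. Thus $\alpha,r$ lie on the side $xy$, while $s,\kappa$ lie on $xz$ and $\beta,t$ lie on $yz$.

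The closure of $\Sigma_0\sm(F\cup F')$ is a torus with a hole or a M\"obius band. The points $s,\kappa,\beta,t$ lie on its boundary in this order. Both surfaces contain two disjoint properly embedded arcs with interleaved ends. So there are disjoint arcs $\pi_0$ from $s$ to $\beta$ and $\pi_1$ from $\kappa$ to $t$ that meet $F\cup F'$ only in their ends. We choose them once and for all, in general position with respect to $\Delta$.

Subdivide the edges of $\Delta$ that these arcs cross by neutral vertices, until each edge contains at most one crossing. At each crossing with $\pi_0$, subdivide the edge by a vertex of level $0$. At each crossing with $\pi_1$, subdivide it by $2m-1$ vertices of levels $1,2,\ldots,m,\ldots,2,1$. The resulting subdivision of $\Delta$, which includes the walls, is the \emph{frame}.

\medskip\noindent\textbf{The clustered graph.} Let $X$ consist of the frame, the trees $T_J$ for $J\in\Jcal$, and one further edge $x'z'$. The clusters $V_0$ and $V_1$ consist of the vertices of level $0$ and $1$, respectively. For $i\in\{2,3,4\}$, the cluster $V_i$ consists of the vertices whose level is at least $2$ and congruent to $i$ modulo $3$.

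Every edge of $X$ joins consecutive levels or has a neutral end. The neighbours of a neutral vertex are neutral or have level at most $1$. So $X$ is layered, and it can be constructed in polynomial time. The Corridor Lemma now follows from Lemmas~\ref{lem:complete} and~\ref{lem:sound} below.

\begin{figure}[t]
\centering
\begin{tikzpicture}[xscale=0.75,yscale=0.45]
\filldraw[fill=gray!12,draw=black,very thick]
(1,-3.8)--(1,8)--(8,7.75)--(8,-0.8)--(9,-0.55)--(9,7.75)--(13,8)--(13,-3)--(6,-3.25)--(6,0.75)--(5,1)--(5,-3.55)--cycle;
\foreach \j in {1,...,7}{\draw[gray,dotted] (1,\j)--(8,\j); \draw[gray,dotted] (9,\j)--(13,\j);}
\foreach \j in {0,...,7}{\node[left] at (0.6,\j) {\scriptsize $\j$};}
\draw[gray,dashed] (0.7,0)--(13.3,0);
\draw[blue,thick]
(1,-3.8)--(2,-3.4)--(2,2)--(3,1.75)--(3,-2.8)--(4,-2.55)--(4,4)--(7,3.75)--(7,-2.4)--(10,-2.15)--(10,6)--(11,5.75)--(11,-1.3)--(12,-1.05)--(12,7.6)--(13,8);
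\draw[red,very thick] (2,2)--(2,3) (4,4)--(4,5) (10,6)--(10,7);
\node[below] at (1,-3.8) {$s$};
\node[above] at (1,8) {$\kappa$};
\node[above] at (13,8) {$t$};
\node[above] at (5,1) {$\alpha$};
\node[below] at (6,-3.25) {$r$};
\node[below] at (8,-0.7) {$\beta$};
\node at (3,-5.2) {$A$};\node at (7,-5.2) {$B$};\node at (11,-5.2) {$C$};
\end{tikzpicture}
\caption{The disc $F$ for $m=8$, bounded by the two walls. Inside it are the path (blue) and the spikes (red) of the job $\{[2,3],[4,5],[6,7]\}$, with $[4,5]$ selected. Negative heights are not to scale.}
\label{fig:corridor}
\end{figure}

\subsection{From schedules to embeddings}

\begin{lem}\label{lem:complete}
If $\Jcal$ has a schedule, then $X$ has a clustered embedding in $\Sigma_0$.
\end{lem}

\begin{proof}
We first draw the walls and the trees $T_J$ in the plane, as in Figure~\ref{fig:corridor}. Give each strand its own vertical line, arranged from left to right in the zigzag order of the enlarged family. A vertex of level $j\geq1$ is placed at height $j$, and $x,x',y,z$ are placed at height $\frac12$. Each strand follows its line except near its ends, where we proceed as follows.

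In the cap of $[a,b]$, the left strand rises to the peak at height $a$, and the spike continues vertically to height $b$. The right strand rises to height $a-\frac14$ and then runs straight to the peak. The last strands rise to height $m-\frac14$ and then run straight to $t$, which lies on the rightmost line. Cups are drawn like caps, upside down and without spikes, with the common vertex of a cup of depth $d$ at height $-d$. The first strands descend to height $-m-\frac34$ and then run straight to $s$, which lies at height $-m-1$ on the leftmost line.

By Lemma~\ref{lem:zigzag}(ii), the slanted segment of a cap passes above all strands and spikes on the lines between its ends. For the same reason, the slanted segments of two caps at the same height have disjoint horizontal ranges. Lemma~\ref{lem:zigzag}(iii) gives the same for cups. The segments into $s$ lie below everything else. The segments into $t$ lie over the block $C$, and the only other part of the drawing that is as high is the cap at $\kappa$, which lies over $A\cup B$. So the drawing has no crossings.

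The jobs $J^+$ and $J^-$ have the highest and the lowest selected interval. Hence the six strands of the walls are the leftmost and the rightmost strands of the three blocks. It follows that the closed disc bounded by the walls meets the horizontal line at height $\frac12$ in three segments that span the blocks. Each connected set $T_J\sm\{s,t\}$ with $J\in\Jcal$ avoids the walls and meets one of these segments, so it lies in the disc. We identify this disc with $F$, extending the identification of the boundaries, and draw $x'z'$ in $F'$. Now $X$ is embedded in $\Sigma_0$, and it remains to find the discs for the clusters.

The part of $F$ at height at most $0$ consists of two discs. One contains $s$, and the other contains $r$ and $\beta$. Their union with $\pi_0$ is contractible, and meets $X$ exactly in $V_0$ and in initial segments of the edges at $V_0$. Let $D_0$ be a thin regular neighbourhood of this union.

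For $1\leq j<m$, the part of $F$ at height $j$ consists of two segments. One joins the two vertices of level $j$ on the $\kappa$-hill, and passes through $\alpha$ if $j=1$. The other joins the two vertices of level $j$ on the $t$-hill. Widen $\pi_1$ to a narrow band from the $\kappa$-hill to the $t$-hill. In this band draw $2m-1$ parallel arcs, each through the vertices in one position of the sequence $1,\ldots,m,\ldots,1$. This sequence is a palindrome, so the levels match whether or not the band is twisted. For $j<m$, the two segments and the two arcs of level $j$ form a simple closed curve $\sigma_j$. Let $\sigma_m$ be the middle arc. The curves $\sigma_1,\ldots,\sigma_m$ are disjoint, and $\sigma_j$ meets $X$ exactly in the vertices of level $j$.

Choose a rectangle $Q=[0,1]\times[1,m]$ in the band that avoids $X$ and meets each $\sigma_j$ in $[0,1]\times\{j\}$. Delete $(0,1)\times\{j\}$ from $\sigma_j$ for every $j<m$. For $2\leq j\leq m-3$, add the straight segment from $(1,j)$ to $(0,j+3)$. We obtain four disjoint topological trees, which meet $X$ exactly in $V_1$, $V_2$, $V_3$ and $V_4$, respectively. Thin regular neighbourhoods of them serve as $D_1,\ldots,D_4$.
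\end{proof}

\subsection{Unrolling the clusters}

For the rest of this section, fix a clustered embedding of $X$ in $\Sigma_0$, with discs $D_0,\ldots,D_4$. The clusters record the higher levels only modulo $3$. The next lemma shows that this is enough for our purposes.

\begin{lem}[Unrolling Lemma]\label{lem:unroll}
Let $q$ be a vertex of level $b$, where $3\leq b<m$. Then there is an arc from $q$ to $t$ that avoids $D_0$ and meets $X$ only in edges that have an end of level at least $b$.
\end{lem}

\begin{proof}
Let $U$ be the union of $D_2$, $D_3$, $D_4$ and the edges between their clusters. Let $L$ be the union of $D_0$, $D_1$ and the subgraph induced by $V_0$, $V_1$ and the neutral vertices. These sets are disjoint, and every edge contained in neither of them joins level $1$ to level $2$. Clearly $U$ is connected. So is $L$: the discs $D_0$ and $D_1$ are joined by an edge, and a path in the frame from a neutral vertex to $s$ stays in $L$ until it first meets $V_0\cup V_1$.

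\begin{claim}
There is a closed disc $W$ that contains $U$ in its interior and avoids $L$, and whose boundary is crossed exactly once by every edge from level $1$ to level $2$.
\end{claim}

\begin{cproof}
Each of $x,x',y$ is adjacent to $z'$, to a vertex of $V_0$ and to a vertex of $V_1$. So after shrinking $D_0$ and $D_1$ to points, $L$ contains $K_{3,3}$. Every embedding of $K_{3,3}$ in the torus or the projective plane is cellular, since $K_{3,3}$ is not planar. Thus $U$ lies in a face of this $K_{3,3}$ that is an open disc, which we regard as the plane. Add to $U$ all bounded components of its complement in this plane. The result is contractible. It avoids $L$, because $L$ is connected and has points outside the face. Likewise, it meets the edges from level $1$ to level $2$ only in their segments inside $D_2$. Take $W$ to be a thin regular neighbourhood of it.
\end{cproof}

Collapse the closure of $\Sigma_0\sm W$ to a point $o$. This yields a connected graph $X^*$ on a sphere, whose vertices are $o$ and the vertices of level at least $2$. All neighbours of $o$ have level $2$, and we give $o$ level $2$ as well.

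Shrinking the three discs of $U$ to points gives a loopless plane multigraph on three pairwise adjacent vertices. Two of its faces are triangles and all others are digons. In particular, the face containing $o$ has only one corner at $D_2$, and all edges at $o$ arrive in this corner. So we can enlarge the disc $D_2$ inside this face until it contains $o$ and these edges.

Now remove a point from each of the two triangular faces. We obtain an open annulus, around which the three discs are arranged cyclically. In its universal cover the discs lift to discs $\widetilde D_j$ for $j\in\mathbb Z$, where $\widetilde D_j$ covers the disc whose index is congruent to $j$ modulo $3$. The lifted edges between distinct discs join consecutive ones, and any two consecutive discs are joined. Along a closed walk in $X^*$ the level changes by zero in total, so closed walks lift to closed walks. Hence the preimage of $X^*$ consists of disjoint copies $X_k$ of $X^*$, for $k\in\mathbb Z$, such that the vertices of $X_k$ of level $j$ lie in $\widetilde D_{j+3k}$.

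\begin{claim}
No cycle of $X^*$ whose vertices all have level less than $b$ separates $q$ from $t$.
\end{claim}

\begin{cproof}
Let $O$ be such a cycle, and $\widetilde O$ its copy in $X_0$. Since $O$ lifts to a cycle, it bounds a closed disc $R$ in the annulus, and $R$ lifts to a closed disc $\widetilde R$ bounded by $\widetilde O$. The discs $\widetilde D_j$ with $j\geq b$, together with the lifted edges between them, form a connected set that avoids $\widetilde O$ and lies in no compact set. So they avoid $\widetilde R$. The same holds for the discs $\widetilde D_j$ with $j\leq1$.

Suppose that $R$ contains a vertex of level at least $b$. Its lift in $\widetilde R$ belongs to some $X_k$, and $k<0$ by the above. As $X_k$ is connected and avoids $\widetilde O$, it is contained in $\widetilde R$. But its copy of $o$ lies in $\widetilde D_{2+3k}$, and $2+3k\leq 1$. This contradiction shows that neither $q$ nor $t$ lies in $R$.
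\end{cproof}

Points in distinct faces of a plane graph are separated by one of its cycles. So $q$ and $t$ lie in the same face of the subgraph of $X^*$ induced by the vertices of level less than $b$. Join them by an arc in this face. The arc avoids $o$, so it lies in the interior of $W$ and is as required.
\end{proof}

\subsection{From embeddings to schedules}

\begin{lem}\label{lem:sound}
If $X$ has a clustered embedding in $\Sigma_0$, then $\Jcal$ has a schedule.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:rigid}, we may assume that the frame is embedded as in its construction. The only face of the frame incident with both $s$ and $t$ is $F$. So $T_J\subseteq F$ for every $J\in\Jcal$.

The clusters are independent sets. Hence $D_i\cap X$ is a disjoint union of \emph{stars}, one for each $v\in V_i$, consisting of $v$ and an initial segment of each edge at $v$.

\begin{claim}\label{claim:chords}
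There are arcs $\gamma_0\subseteq D_0\cap F$ and $\gamma_1\subseteq D_1\cap F$ that meet $\partial F$ exactly in their ends, such that $\gamma_0$ joins the stars of $r$ and $\beta$, and $\gamma_1$ joins the star of $\alpha$ to the star of an end of the $\kappa$-hill.
\end{claim}

\begin{cproof}
Follow an arc in $D_0$ from $r$ to $s$ until it first meets the boundary of the disc $F\cup F'$. This happens in the star of $s$ or of $\beta$, since no other vertex of $V_0$ lies on this boundary. Let $\gamma_0$ be the part of the arc that ends there and starts at the last preceding point on the side $xy$. Then $\gamma_0$ starts in the star of $r$ and runs through the interior of $F$. In the same way we find $\gamma_1$, which starts in the star of $\alpha$ and ends in the star of an end of one of the two hills.

The arcs $\gamma_0$ and $\gamma_1$ are disjoint. If $\gamma_0$ ended in the star of $s$, then by \eqref{eq:cycle} it would separate the ends of $\gamma_1$ in $F$. So it ends in the star of $\beta$. It then separates $\alpha$ from the $t$-hill, and so $\gamma_1$ ends at the $\kappa$-hill.
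\end{cproof}

Let $K$ be the component of $F\sm\gamma_0$ that contains $\alpha$. It contains $\gamma_1$ and the $\kappa$-hill, and it avoids the $t$-hill.

Let $J\in\Jcal$. The set $T_J\sm D_0$ has one component for each interval of $J$, which contains its peak and its spike, and one further component, which contains $t$. Each component avoids $\gamma_0$, so it is contained in $K$ or disjoint from $K$. Call an interval of $J$ \emph{early} if its component is contained in $K$. The arc $\gamma_1$ separates $s$ from $t$ in $F$, so $P_J$ meets $\gamma_1\subseteq K\sm D_0$. As $t\notin K$, the job $J$ has an early interval. Select the highest early interval of each job.

\begin{claim}
The selected intervals are pairwise disjoint.
\end{claim}

\begin{cproof}
Let $J,J'\in\Jcal$ be distinct, with selected intervals $[a,b]$ and $[a',b']$. The paths $P_J$ and $P_{J'}$ are internally disjoint $s$--$t$ arcs through the disc $F$. By symmetry, we may assume that $P_{J'}$ separates $T_J\sm\{s,t\}$ from the interior of the high wall in $F$.

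Let $q$ be the tip of the spike of $[a,b]$. It lies in $K$ and has level $b\geq3$. Follow the arc from the Unrolling Lemma until it first meets $\partial F$, and call this part $\delta$. As $\delta$ avoids $\gamma_0$, it stays in $K$. It ends on an edge with an end of level at least $b$, and all such edges of $\partial F$ that meet $K$ belong to the $\kappa$-hill. So $\delta$ ends in the interior of the high wall, and hence it meets $P_{J'}$.

Any point of $\delta\cap P_{J'}$ lies in $K\sm D_0$, and thus in the component of an early interval $[a'',b'']$ of $J'$. It lies on an edge of $P_{J'}$ with an end of level at least $b$. So the peak of this interval has level $a''\geq b$. By our selection, $a'\geq a''\geq b$. Since $a'$ is even and $b$ is odd, $a'>b$.
\end{cproof}

Hence the selected intervals form a schedule for $\Jcal$.
\end{proof}

\section{From five clusters to two graphs}\label{sec:transfer}

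In the proof of the Transfer Lemma, one graph describes the outside of the discs and the other describes their insides. The common tree makes the two agree on the order of the edges around each disc.

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
Let $H$ be the tree consisting of a path $h_0h_1h_2h_3h_4$ and, for each $i$ and each edge $e$ of $X$ with an end in $V_i$, a leaf $\ell(e,i)$ adjacent to $h_i$.

The graph $G_1^0$ consists of $H$, the vertices of $X$ that lie in no cluster, and a copy of each edge $e$ of $X$, in which any end in a cluster $V_i$ is replaced by $\ell(e,i)$. The graph $G_2^0$ consists of $H$, the vertices of the clusters, and an edge from $v$ to $\ell(e,i)$ whenever $v\in V_i$ is an end of $e$. Let $Y_i$ be the subgraph of $G_2^0$ induced by $h_i$, its leaves and $V_i$. So $G_2^0$ consists of the disjoint graphs $Y_i$ joined by the four bridges $h_ih_{i+1}$.

Obtain $G_1$ from $G_1^0$ by adding $g-1$ new copies of $K_5$, and $G_2$ from $G_2^0$ by adding $g$ new copies of $K_5$. Attach each copy to $h_0$ by a single edge. Both graphs are connected, and $G_1\cap G_2=H$.

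Suppose that $X$ has a clustered embedding in $\Sigma_0$. Place $\ell(e,i)$ where $e$ crosses $\partial D_i$, and replace the drawing inside $D_i$ by a star with centre $h_i$. Some edge $e$ joins $V_i$ to $V_{i+1}$, and we draw $h_ih_{i+1}$ alongside the path $h_i\,\ell(e,i)\,\ell(e,i+1)\,h_{i+1}$. This embeds $G_1^0$ in $\Sigma_0$. By taking connected sums in a face at $h_0$, we embed $G_1$ in $\Sigma$. Let $\rho$ be the rotation system of $H$ with respect to an orientation of a disc neighbourhood of $H$.

The original drawing inside $D_i$, capped off by a disc containing the star at $h_i$, is an embedding of $Y_i$ in the sphere. After a reflection if necessary, its rotation at $h_i$ agrees with $\rho$. The bridges $h_ih_{i+1}$ can be inserted at any positions in the rotations without losing planarity. So $G_2^0$ has a plane embedding that induces $\rho$ on $H$, and connected sums extend it to an embedding of $G_2$ in $\Sigma$. Two embeddings of a tree in $\Sigma$ with the same rotation system differ by a homeomorphism. Hence $G_1$ and $G_2$ have a simultaneous embedding.

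Conversely, take a simultaneous embedding in $\Sigma$. By Lemma~\ref{lem:pad}, it yields an embedding of $G_1^0$ in $\Sigma_0$ and an embedding of each $Y_i$ in a sphere. The cyclic orders of the leaves around $h_i$ in these two embeddings agree up to reversal. Delete the edges $h_ih_{i+1}$ from $G_1^0$. For each $i$, remove a small open disc around $h_i$ both from $\Sigma_0$ and from the sphere of $Y_i$. What remains of that sphere is a closed disc $D_i$. Glue it into the hole in $\Sigma_0$ so that corresponding edges match. The resulting surface is again $\Sigma_0$. The resulting graph is a subdivision of $X$, and the discs $D_i$ make this a clustered embedding of $X$.
\end{proof}

\section{Two-connected sequences}\label{sec:sequence}

In the plane, every face of a $2$-connected graph is bounded by a cycle. On any other surface a face may visit a vertex twice. Such a face replaces the corridor in the proof of the Sequence Lemma, and time replaces height.

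\begin{lem}\label{lem:twice}
There is a $2$-connected subgraph $\Gamma$ of a flag triangulation $\Delta$ of $\Sigma$ with vertices $u,w,x,y,z$, pairwise non-adjacent in $\Delta$, and a face $\Phi$ with the following properties.
\begin{enumerate}
\item The face $\Phi$ is a disc. Its boundary walk visits each of $u,x,y,z$ once and $w$ twice, in the cyclic order $u,x,w,y,w,z$.
\item No other face of $\Gamma$ is incident with two of these five vertices.
\end{enumerate}
\end{lem}

\begin{proof}
There is a graph consisting of at least two parallel edges that embeds in $\Sigma$ with a single face, which is a disc. If $\Sigma$ is orientable, identify opposite sides of a $(4g+2)$-gon. Otherwise take $g+1$ parallel edges in the sphere and twist $g$ of them; each twist merges two faces.

Subdivide an edge by a vertex $w$. The boundary walk visits $w$ twice. Choose four short disjoint segments of edges, avoiding the vertices. Join the ends of each segment by a path of length two that runs close to it on one side. Call the middle vertices of these paths $u,x,y,z$. We can choose the segments and the sides so that (i) holds for the large face, and (ii) is clear. The graph is $2$-connected. Take a simplicial triangulation of $\Sigma$ that contains a subdivision of it, and let $\Delta$ be the barycentric subdivision of this triangulation. Let $\Gamma$ be the corresponding subgraph of $\Delta$.
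\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sequence}]
Let $m$ be larger than all endpoints in $\Jcal$, and define strands, caps and cups as in Section~\ref{sec:zigzag}. All finite tops and depths lie between $2$ and $m-1$. Add one more strand $\omega$, which lies in no cap or cup, with $\tp(\omega)=0$ and $\dep(\omega)=\infty$. Take $\Gamma$ and $\Delta$ from Lemma~\ref{lem:twice}, and represent each strand $e$ by a path $u\,v_e\,w$ with a new vertex $v_e$. For $1\leq j\leq m$ we define two graphs.
\begin{itemize}
\item The graph $G_j^+$ consists of $\Gamma$, the strands of top at least $j$, and an edge $v_ev_f$ for each cap $\{e,f\}$ whose interval starts at $j$. If $j=m$, we add the edge $xy$.
\item The graph $G_j^-$ consists of $\Gamma$, the strands of depth at least $j$, and an edge $v_ev_f$ for each cup $\{e,f\}$ of depth $j$. If $j=m$, we add the edges $yz$ and $yv_\omega$.
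\end{itemize}
So $G_m^+$ contains exactly the last strands, $G_m^-$ contains exactly the first strands and $\omega$, and $G_1^-$ contains all strands. Our temporal sequence is obtained from
\[
\Delta,\ G_m^-,\ G_{m-1}^-,\ \ldots,\ G_1^-,\ G_1^+,\ G_2^+,\ \ldots,\ G_m^+
\]
by inserting between any two consecutive graphs their intersection. It uses no contractions. Every graph in it other than $\Delta$ arises from $\Gamma$ by adding ears, so all of them are $2$-connected. Every edge appears in a set of consecutive graphs.

We regard $\Phi$ as a closed disc with boundary points $u,x,w',y,w'',z$ in this order, where $w'$ and $w''$ are the two visits to $w$. Strands drawn in $\Phi$ are ordered linearly by their positions at $u$, starting on the side of $x$.

\medskip
Suppose that $\Jcal$ has a schedule. Draw the strands in $\Phi$ in the order $A\,\omega\,B\,C$, where $ABC$ is the zigzag order. Let the strands of $C$ end at $w''$ and all others at $w'$. By Lemma~\ref{lem:zigzag}, whenever $G_j^+$ or $G_j^-$ has an edge $v_ev_f$, the strands $e$ and $f$ are consecutive among the strands of that graph. We draw this edge in the face between them. In $G_m^+$ all strands end at $w''$, so we can draw $xy$. In $G_m^-$ all strands end at $w'$ and $\omega$ comes last, so we can draw $yz$ and $yv_\omega$. This is a simultaneous embedding.

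\medskip
Conversely, take a simultaneous embedding. Every edge is drawn in the same way in all graphs that contain it. By Lemma~\ref{lem:rigid} applied to $\Delta$, we may assume that $\Gamma$ is embedded as in Lemma~\ref{lem:twice}. Hence all strands and all further edges of the graphs $G_j^\pm$ lie in $\Phi$. Each strand separates the strands before it from the strands after it in $\Phi$. Therefore:
\begin{equation}\label{eq:between}
\text{if a graph $G_j^\pm$ has the edge $v_ev_f$, then it has no strand strictly between $e$ and $f$.}
\end{equation}

The edge $xy$ separates $u$ from $w'$ in $\Phi$, so all last strands end at $w''$. The edge $yz$ separates $u$ from $w''$, so $\omega$ and all first strands end at $w'$. In particular, $\omega$ comes before all last strands. A first strand that came after $\omega$ would separate $v_\omega$ from $y$. So all first strands come before $\omega$.

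Hence every job has two successive strands on opposite sides of $\omega$. They do not form a cup, by \eqref{eq:between} and since $\omega$ lies in every $G_j^-$. So they form a cap, and we select its interval.

Consider the selected intervals $[a,b]$ and $[a',b']$ of two jobs. Each of their caps has exactly one strand before $\omega$. Say that the one belonging to $[a,b]$ comes first. Then the one belonging to $[a',b']$ lies strictly between the strands of the cap of $[a,b]$. By \eqref{eq:between} it is not in $G_a^+$, which means that $b'<a$. So the selected intervals form a schedule.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

\subsection{Two consequences}

In the \emph{atomic embeddability} problem \cite{FT}, the host surface is glued together from spheres with holes, called \emph{atoms}. Each vertex is assigned to an atom, and each edge between two atoms must cross a prescribed gluing circle exactly once. Fulek and T\'oth showed that this problem is in P, and that it becomes NP-complete if the atoms are tori with holes. It turns out that one torus suffices.

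\begin{cor}
Atomic embeddability is NP-complete for six atoms, of which one is a torus with holes and the other five are discs.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:cluster} to the torus, and subdivide each edge between two clusters by a vertex that lies in no cluster. The atoms are the five discs and the closure of their complement. Any two systems of five disjoint labelled discs in the torus differ by a homeomorphism, so the discs may be fixed in advance.
\end{proof}

Our results also limit the structure theory that one can hope for. In the plane, the theorem of Carmesin and Turner \cite{CT} certifies that a $2$-connected temporal sequence has no simultaneous embedding, by polynomially many simplifications followed by an obstruction. By Theorem~\ref{thm:temporal}, no other surface admits certificates of this kind that can be verified in polynomial time, unless $\mathrm{NP}=\mathrm{coNP}$. The same applies to pairs of graphs and to clustered graphs.

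\subsection{Open problems}

Theorem~\ref{thm:sefe} concerns sequences of length three, but their middle graph is a tree. Theorem~\ref{thm:temporal} concerns $2$-connected sequences, but they are long. Our methods do not combine the two restrictions.

\begin{oque}
For a fixed surface, is simultaneous embeddability in $\mathrm P$ for $2$-connected temporal sequences of bounded length?
\end{oque}

The strands in Section~\ref{sec:sequence} can be permuted freely because they are attached at a $2$-separator.

\begin{oque}
On which surfaces is simultaneous embeddability in $\mathrm P$ for $3$-connected temporal sequences?
\end{oque}

Finally, our reductions leave no genus to spare, so they do not rule out an approximate theory.

\begin{oque}
Is there a function $f$ such that, for every $k$, some polynomial-time algorithm either finds a clustered embedding in a surface of Euler genus at most $f(k)$ or correctly reports that there is none in a surface of Euler genus at most $k$?
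\end{oque}

\end{document}
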